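\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\F{\mathscr{F}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\Ind{\mathbf{1}}
\def\ep{\varepsilon}
\def\dd{\mathrm{d}}
\def\Zh{\widehat{Z}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\qu}{qu}

\title{A short proof of the L\'evy limit\\ for branching Brownian motion with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

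\begin{document}
\maketitle

\begin{abstract}
The $N$-BBM is a one-dimensional branching Brownian motion whose population is capped at $N$ by removing left-most particles. Maillard proved that its recentred position converges, on the time scale $\log^3N$, to an explicit L\'evy process. We give a short, self-contained proof of this theorem under the same hypotheses. We apply It\^o's formula to the $N$-BBM itself and use no approximating particle system. Linear test functions show that the shape and position of the cloud are determined by a single weighted sum over the particles. A product over the particles, built from the critical FKPP wave, then yields a martingale problem for this sum, which a Mellin transform solves.

\medskip\noindent\textbf{Keywords.} Branching Brownian motion, selection, FKPP travelling wave, L\'evy process, martingale problem.
\end{abstract}

\section{Introduction}

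Let $(q(k))_{k\ge0}$ be a probability distribution with $m=\sum_k(k-1)q(k)>0$ and $\sum_kk^2q(k)<\infty$; the case $q(0)>0$ is allowed. In the \emph{$N$-BBM}, each particle follows a standard Brownian motion and is replaced, at rate $\beta=1/(2m)$, by a number of children with law $q$. If this brings the population above $N$, left-most particles are removed until $N$ remain.

Write $\nu^N_t$ for the counting measure of the particles at time $t$, and put
\[
a_N=\log N+3\log\log N,\qquad \mu_N=\sqrt{1-\pi^2/a_N^2}.
\]
For $\alpha\in(0,1)$, the position of the cloud is measured by
\[
M^N_\alpha(t)=\qu^N_\alpha(\nu^N_t)-\mu_Nt,\qquad \qu^N_\alpha(\nu)=\inf\{x\in\R:\nu([x,\infty))<\alpha N\}.
\]
Let $x_\alpha>0$ solve $\int_{x_\alpha}^\infty ye^{-y}\,\dd y=\alpha$, and let $\Lambda$ be the push-forward of $x^{-2}\Ind_{(x>0)}\dd x$ under $x\mapsto\log(1+x)$. We prove the following.

\begin{theorem}[Maillard \cite{M12,M16}]\label{th:1}
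Start the $N$-BBM from $N$ independent particles whose common density is proportional to $\sin(\pi x/a_N)e^{-x}\Ind_{(0,a_N)}(x)$, and let $\alpha\in(0,1)$. As $N\to\infty$, the process $(M^N_\alpha(t\log^3N))_{t\ge0}$ converges in finite-dimensional distributions to $(L_t+x_\alpha)_{t\ge0}$, where $L$ is the L\'evy process with $L_0=0$ and
\begin{equation}\label{eq:levy}
\log\E[e^{i\theta L_1}]=i\theta c+\pi^2\int_0^\infty\big(e^{i\theta x}-1-i\theta x\Ind_{(x\le1)}\big)\,\Lambda(\dd x).
\end{equation}
The constant $c$ depends only on $q$ and is given in \eqref{eq:c}.
\end{theorem}

\paragraph{Earlier work.}
The leading correction in $\mu_N$ was predicted by Brunet and Derrida \cite{BD} and established for branching random walks by B\'erard and Gou\'er\'e \cite{BG}. The next correction and the cumulants of $L$ were predicted by Brunet, Derrida, Mueller and Munier \cite{BDMM}. For BBM absorbed at a line of near-critical slope, Berestycki, Berestycki and Schweinsberg \cite{BBS} proved convergence of the population size to Neveu's branching process. Maillard and Schweinsberg \cite{MS} gave a shorter argument for the corresponding statement at the critical slope. In these two papers the particles do not interact.

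The only proof of Theorem~\ref{th:1} that we know of is the one in \cite{M12,M16}, which takes over a hundred pages in its published form. It builds a BBM with a random barrier that reacts to ``breakouts'' of single particles. This process is analysed by sorting particles into tiers and conditioning on the first breakout. Two further systems are derived from it and coupled with the $N$-BBM from below and from above. None of these constructions appears here.

\paragraph{What is borrowed.}
The sums $Z_t$ and $Y_t$ below, and the use of a right border near $a_N$ to control second moments, are adapted from \cite{BBS}. Products of a travelling wave over the particles go back to McKean \cite{McK} and Neveu \cite{Nev}. The matching of the critical wave with an exponentially weighted sine comes from \cite{BD}; see also \cite{DS,BBS2}. Laplace transforms of $Z_t$ are used in \cite{MS}. Our linear test functions are suggested by the free boundary problem that describes the $N$-BBM on bounded time intervals \cite{DFPS,BBP}, and by the practice of testing such problems against solutions of the adjoint equation \cite{BBD}. The profile in Proposition~\ref{prop:profile} is the minimal wave of that problem; Berestycki and Tough \cite{BT} obtained it for the stationary binary $N$-BBM by other means.

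We use no theorem from these papers. Besides stochastic calculus and classical formulae for the heat kernel and the Gamma function, the only outside input is the existence of the critical FKPP wave (Fact~\ref{fact:KPP}).

\subsection{Heuristic ideas and overview of the proof}

Observe the system from the frame of speed $\mu_N$. When the back of the cloud is at $\log z$, one expects the density of particles near it to be $Nz(x-\log z)_+e^{-x}$. The amplitude $z$ can be read off from a weighted sum $Z_t$, which moves only on the time scale $\log^3N$. There are three steps.

\emph{The cap on the population gives an upper bound on the profile.} Solve the first-moment equation with absorption at a point $b$, and use the \emph{primitive} of the solution as a test function. It is non-negative, so selection can only decrease its sum over the particles. It fails to solve the equation only by a term that is constant to the right of $b$, and this term is controlled because there are at most $N$ particles. We find that the number of particles to the right of $x$, divided by $N$, is asymptotically at most $Z_t(x-b)e^{-x}+e^{b-x}$. The minimum over $b$ is exactly the tail of the expected profile.

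\emph{The upper bound gives the lower bound.} If $b>\log Z_t$, the upper bound leaves fewer than $N$ particles to the right of $b$, so selection hardly acts there. The particles that stay to the right of $b$ then evolve as in BBM with absorption, and for $b$ close to $\log Z_t$ they already fill the profile.

\emph{A travelling wave accounts for all the jumps.} We approximate $e^{-\lambda Z_t}$ by a product $\prod_i(1-v(X_i(t)))$. Here $v$ vanishes to the left of a large constant $R$, where almost all selection takes place, and nearly solves the travelling wave equation to the right of $R+1$. Particles that run far ahead therefore contribute almost no drift and need not be followed. The remaining drift comes from $[R,R+1]$, where the profile is known. It is a function of $Z_t$, so we obtain a closed martingale problem.

Sections~\ref{sec:bm} to~\ref{sec:moments} provide the test functions and moment bounds. The first two steps are carried out in Section~\ref{sec:profile} and the third in Section~\ref{sec:wave}. Section~\ref{sec:end} solves the martingale problem.

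\subsection{Notation guide}

We drop the index $N$ and always take $N$ large. Times may depend on $N$. All positions are measured in the moving frame.

\begin{center}
\begin{tabular}{ll}
\textbf{Symbol}&\textbf{Meaning}\\[3pt]
$a,\ \mu,\ \gamma$ & $a_N$, $\mu_N$ and $\pi/a$; thus $\mu^2+\gamma^2=1$\\
$\Theta$ & the time scale $\log^3N=e^a/N\sim a^3$\\
$\nu_t,\ \F_t$ & $\nu^N_t$ shifted by $-\mu t$, and the filtration of the particle system\\
$U_t(x)$ & $\nu_t([x,\infty))/N$, a number in $[0,1]$\\
$\A$ & $\A\varphi=\frac12\varphi''-\mu\varphi'+\frac12\varphi$\\
$S(x)$ & $\gamma^{-1}\sin\gamma x$\\
$w(x)$ & $2\pi^2\int_{-\infty}^xS(y)e^{\mu(y-a)}\Ind_{(0<y<a)}\,\dd y$\\
$V(x)$ & $a^{-2}e^{x-a}+e^{3(x-a)/2}$, a weight that dominates the error terms\\
$Z_t,\ Y_t$ & $\br{\nu_t}{w}$ and $\int e^{x-a}\,\nu_t(\dd x)$, where $\br\nu\varphi=\int\varphi\,\dd\nu$\\
$T,\ K$ & positive constants; we work up to time $T\Theta$\\
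$d,\ \tau$ & the right border $d=a+K$, and the first time a particle reaches it
\end{tabular}
\end{center}

Constants $C$, and those implicit in $O(\cdot)$, may depend on $q$, $T$, $K$ and the parameters $b$, $\lambda$ introduced below. They do not depend on $N$, on times or positions, or on the cutoff $R$. Limits are taken as $N\to\infty$ with all parameters fixed. We use without comment that $e^{\mu x}=(1+O(1/a))e^x$ for $|x|\le2a$, and that
\[
\A(e^{\mu x}\varphi)=\tfrac12e^{\mu x}(\varphi''+\gamma^2\varphi).
\]

\section{Brownian motion in an interval}\label{sec:bm}

This section is deterministic. It collects the estimates on the linear test functions.

\subsection{The weight \texorpdfstring{$w$}{w}}

The function $w$ vanishes on $(-\infty,0]$, is constant on $[a,\infty)$, and has a non-negative Lipschitz derivative. On $(0,a)$,
\begin{equation}\label{eq:w}
w(x)=2\pi^2e^{-\mu a}\big(e^{\mu x}(\mu S(x)-\cos\gamma x)+1\big),\qquad \A w=\pi^2e^{-\mu a}.
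\end{equation}
Hence, for any fixed $b\in\R$,
\begin{equation}\label{eq:w1}
\text{both $w(x)$ and $w'(x)$ equal }\ 2\pi^2S(x)e^{x-a}+O(e^{x-a}),\qquad b\le x\le d.
\end{equation}
Since $|S(x)|\le|x|\wedge|a-x|$, we have on $(-\infty,d]$
\begin{equation}\label{eq:w2}
w^2+(w')^2\le CV,\qquad |\A w|\le C(e^{-a}+V),\qquad w(x)\le Ce^{9x/8-a}\Ind_{(x\ge0)}.
\end{equation}

\subsection{The heat kernel}

Fix $b\in\R$. Put $I=(b,d)$, $\ell=d-b$ and $\delta(y)=(y-b)\wedge(d-y)$. Let $p_r(z,y)$ be $e^{\gamma^2r/2}$ times the transition density of Brownian motion killed outside $I$. If $\mathfrak g_r$ is the centred Gaussian density of variance $r$, then (see \cite{BS})
\begin{align}
p_r(z,y)&=\frac2\ell\sum_{n\ge1}e^{(\gamma^2-\pi^2n^2/\ell^2)r/2}\sin\frac{\pi n(z-b)}\ell\,\sin\frac{\pi n(y-b)}\ell\label{eq:sines}\\
&=e^{\gamma^2r/2}\sum_{n\in\mathbf Z}\big(\mathfrak g_r(y-z+2n\ell)-\mathfrak g_r(y+z-2b+2n\ell)\big).\label{eq:images}
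\end{align}
Note that $\gamma^2-\pi^2/\ell^2=O(a^{-3})$.

\begin{lemma}\label{lem:kernel}
For $0<r\le T\Theta$ and $y,z\in[b,d]$,
\[
|\partial_yp_r(z,y)|\le C\delta(z)(r^{-3/2}+a^{-3}),\qquad p_r(z,y)\le C\delta(z)\delta(y)(r^{-3/2}+a^{-3}).
\]
If $z\le7a/10$ and $y\ge3a/4$, the terms $r^{-3/2}$ can be omitted.
\end{lemma}

\begin{proof}
We have
\[
|\partial_z\partial_yp_r(z,y)|\le C\big(r^{-3/2}e^{-(y-z)^2/(4r)}+a^{-3}\big).
\]
For $r\ge a^2$ this follows from \eqref{eq:sines}. For $r\le a^2$ it follows from \eqref{eq:images}, because $|\mathfrak g_r''(x)|\le Cr^{-3/2}e^{-x^2/(3r)}$ and every argument of $\mathfrak g_r$ has modulus at least $|y-z|$. The kernel vanishes when either variable is an endpoint of $I$. Integrating in each variable from the nearest endpoint gives the two bounds. For the last claim, integrate over $[b,z]$ and $[y,d]$ instead. The variables then stay $a/20$ apart, so the mixed derivative is $O(a^{-3})$; moreover $z-b\le3\delta(z)$ and $d-y=\delta(y)$.
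\end{proof}

\subsection{Two families of test functions}

For $x\in(b,d]$, a \emph{bump at $x$} is a smooth function $f\ge0$ with compact support in $I\cap[x-1,x]$. Constants may depend on an upper bound for $\|f\|_\infty+\|f'\|_\infty$. Set $f_0=f$ and, for $r>0$ and $y\le d$,
\[
f_r(y)=\Ind_{(y>b)}\int f(z)e^{\mu(y-z)}p_r(z,y)\,\dd z.
\]
For $r\ge0$, put
\[
F_r(y)=\int_{-\infty}^yf_r(z)\,\dd z,\qquad j(r)=\tfrac12f_r'(b+).
\]
All three are non-negative. The function $f_r(y)$ is smooth on $[0,\infty)\times[b,d]$, vanishes at $y=b$, and solves $\partial_rf_r=\A f_r$. Integrating this equation from $b$ to $y$ gives
\begin{equation}\label{eq:primitive}
\A F_r-\partial_rF_r=j(r)\Ind_{(y>b)}.
\end{equation}

\begin{lemma}\label{lem:bump}
Let $f$ be a bump at $x$ and put $B_x=(1+\delta(x))e^{-x}$. For $0\le r\le T\Theta$, with constants independent of $x$,
\begin{equation}\label{eq:bump1}
\int_If_r(y)(1+\delta(y))e^{-y}\,\dd y+\int_0^rj(s)\,\dd s\le CB_x,
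\end{equation}
and, if $x\le7a/10$,
\begin{equation}\label{eq:bump2}
(F_r+f_r+|f_r'|)^2\le CN^2B_x^2\,V\quad\text{on }I.
\end{equation}
\end{lemma}

\begin{proof}
Since $j(s)=\frac12\int f(z)e^{\mu(b-z)}\partial_yp_s(z,b)\,\dd z$, the bound \eqref{eq:bump1} follows from
\[
\int_Ip_r(z,y)(1+\delta(y))\,\dd y\le C(1+\delta(z)),\qquad\int_0^r\partial_yp_s(z,b)\,\dd s\le C(1+\delta(z)).
\]
For times up to $a^2$, the first inequality holds because $1+\delta$ is concave and positive. The second holds because $\frac12e^{-\gamma^2s/2}\partial_yp_s(z,b)$ is the sub-probability density of the time of exit through $b$. For larger times, apply Lemma~\ref{lem:kernel}.

Next, for all $y\in I$,
\begin{equation}\label{eq:crude}
F_r(y)+f_r(y)+|f_r'(y)|\le Ce^{y-x}.
\end{equation}
It suffices to bound $f_r$ and $f_r'$. For $r\ge a^2$ use Lemma~\ref{lem:kernel}. For $r\le a^2$, \eqref{eq:images} shows that $e^{-\mu y-\gamma^2r/2}f_r(y)$ is the convolution of $\mathfrak g_r$ with the odd periodic extension of $e^{-\mu z}f(z)$. This extension and its derivative are $O(e^{-x})$.

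Now let $x\le7a/10$. Use \eqref{eq:crude} up to $3a/4$ and the last part of Lemma~\ref{lem:kernel} beyond that point. This gives
\[
F_r(y)+f_r(y)+|f_r'(y)|\le CB_x\big(e^{y\wedge(3a/4)}+a^{-3}(1+d-y)e^y\big).
\]
The square of the first term in the bracket is at most $e^{3a/4+y}\le N^2a^{-2}e^{y-a}$. The square of the second is at most $CN^2e^{3(y-a)/2}$, since $a^{-3}e^a\sim N$. This proves \eqref{eq:bump2}.
\end{proof}

From now on $h=a^{5/2}$. This is long compared with the relaxation time $a^2$ and short compared with $\Theta$.

\begin{lemma}\label{lem:fixed}
Let $f$ be a bump that does not depend on $N$, and put $c_f=\int f(z)(z-b)e^{-z}\,\dd z$. With constants depending on $f$:
\begin{enumerate}
\item[(i)] $f_r(y)\le C((1+r)^{-3/2}+a^{-3})e^{9y/8}$ for $r\le h$ and $y\in I$;
\item[(ii)] $\int_0^hj(r)\,\dd r\le\int f(z)e^{b-z}\,\dd z+o(1)$;
\item[(iii)] both $f_h(y)/N$ and $F_h(y)/N$ equal $(c_f+o(1))w(y)+O(e^{y-a})$, uniformly in $y\le d$.
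\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:crude} for $r\le1$ and from Lemma~\ref{lem:kernel} for $r\ge1$. For (ii), the interpretation by exit times gives $\int_0^aj\le e^{\gamma^2a/2}\int f(z)e^{\mu(b-z)}\dd z$, and Lemma~\ref{lem:kernel} gives $\int_a^hj\le Ca^{-1/2}$.

For (iii), use $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$. At $r=h$, the series \eqref{eq:sines} is then its first term times $1+o(1)$, uniformly in $y$ and $z$. So for $z$ in the support of $f$ and $y\in I$,
\[
p_h(z,y)=(1+o(1))\,2\pi^2a^{-3}(z-b)\big(S(y)+O(1)\big).
\]
As $Na^3\sim e^a$, \eqref{eq:w1} yields $f_h(y)/N=(c_f+o(1))w'(y)+O(e^{y-a})$. This also holds for $y\le b$, where $f_h=0$ and $w,w'=O(e^{y-a})$. Replacing $w'$ by $w+O(e^{y-a})$ gives the claim for $f_h$, and integrating gives the claim for $F_h$.
\end{proof}

\section{Preliminaries on the \texorpdfstring{$N$}{N}-BBM}\label{sec:prelim}

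\subsection{It\^o's formula and the rate of selection}

At a branching event we first replace the parent by its children and then apply selection. Let $\K(\dd r,\dd y)$ be the counting measure of the times and positions of the particles removed by selection. Let $\varphi_r(y)$ be a function such that $\varphi$ and $\varphi'$ are bounded and continuous, and $\partial_r\varphi$ and $\varphi''$ are bounded and piecewise continuous. Since $\beta m=1/2$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\br{\nu_t}{\varphi_t}=\br{\nu_s}{\varphi_s}+\int_s^t\br{\nu_r}{(\partial_r+\A)\varphi_r}\,\dd r-\int_{(s,t]\times\R}\varphi\,\dd\K+\mathcal M_t-\mathcal M_s.
\end{equation}
The martingale $\mathcal M$ consists of the Brownian integrals and the compensated sum of the branching increments $(k-1)\varphi$. It is square integrable, with
\begin{equation}\label{eq:bracket}
\dd\langle\mathcal M\rangle_r\le C\br{\nu_r}{\varphi_r^2+(\varphi_r')^2}\,\dd r.
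\end{equation}
When we stop at $\tau$, only the values of $\varphi$ on $(-\infty,d]$ matter.

\begin{lemma}\label{lem:rate}
The compensator $\kappa_r(\dd y)\,\dd r$ of $\K$ satisfies
\[
\frac{\kappa_r([y,\infty))}N\le\frac{C\,U_r(y)}{1+N(1-U_r(y))}\le C\,U_r(y)^2.
\]
\end{lemma}

\begin{proof}
Suppose there are $n$ particles in $[y,\infty)$. A branching into $k$ children leads to selection in $[y,\infty)$ only if the parent is one of them. The number removed there is then $(n+k-1-N)_+\le k^2/(1+N-n)$. Such branchings occur at rate $\beta nq(k)$, which gives the first bound. The second holds because $n(1+N-n)\ge N$ for $1\le n\le N$.
\end{proof}

\subsection{The initial configuration and the right border}

\begin{lemma}\label{lem:tau}
We have $Z_0\to1$ in $L^2$. Moreover, for every $T$,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\P(\tau\le T\Theta)=0.
\]
\end{lemma}

\begin{proof}
The initial density is $(1+o(1))S(x)e^{-x}$ on $(0,a)$, and $2\pi^2\int_0^aS^2=a^3$. By \eqref{eq:w1} and independence,
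\[
\E[Z_0]=(1+o(1))\Theta^{-1}(a^3+O(a^2))\to1,\qquad\Var(Z_0)\le\E\br{\nu_0}{w^2}\le C/\Theta.
\]

Fix $K_0>0$. Define $\tilde\mu$ and $\tilde w$ like $\mu$ and $w$, with $\tilde a=a+K_0$ in place of $a$. The same computation gives $\E\br{\nu_0}{\tilde w}\to e^{-K_0}$. Let $\sigma$ be the first time $r$ at which a particle reaches $\tilde a+(\tilde\mu-\mu)r$. Apply \eqref{eq:ito} to $\varphi_r(y)=\tilde w(y-(\tilde\mu-\mu)r)\ge0$ up to time $\sigma\wedge T\Theta$. By \eqref{eq:w}, each of the at most $N$ particles contributes at most $\pi^2e^{-\tilde\mu\tilde a}$ to the drift. Since $\tilde w(\tilde a)\ge1$,
\[
\P(\sigma\le T\Theta)\le\E\br{\nu_0}{\tilde w}+\pi^2T\Theta Ne^{-\tilde\mu\tilde a}\longrightarrow(1+\pi^2T)e^{-K_0}.
\]
Finally, $(\tilde\mu-\mu)\Theta\to\pi^2K_0$. So if $K>(1+\pi^2T)K_0$, then $\tau\le T\Theta$ implies $\sigma\le T\Theta$ for large $N$.
\end{proof}

Consequently, to prove tightness or convergence in probability of a quantity that does not involve $K$, we may fix $K$ and work on the event $\{\tau>T\Theta\}$.

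\section{The \texorpdfstring{$N$}{N}-BBM before it reaches the right border}\label{sec:moments}

The following proposition contains the moment bounds that we need.

\begin{proposition}\label{prop:moments}
For $0\le s\le t\le T\Theta$ and $R\ge0$,
\begin{gather}
\E[\br{\nu_t}V;\,t<\tau]\le C/\Theta,\label{eq:V}\\
\E\Big[\int_{[R,\infty)}e^{9y/8}\,\kappa_t(\dd y);\,t<\tau\Big]\le CNe^{-R/8},\label{eq:kill}\\
\E|Z_{t\wedge\tau}-Z_{s\wedge\tau}|\le C\sqrt{(t-s)/\Theta}.\label{eq:slow}
\end{gather}
\end{proposition}

Since $Y_t\le a^2\br{\nu_t}V$, the proposition and Lemma~\ref{lem:tau} give:

\begin{corollary}\label{cor:slow}
Let $0\le s\le t=O(\Theta)$. Then $Z_t$ is tight and $Y_t\to0$ in probability. If $t-s=o(\Theta)$, then $Z_t-Z_s\to0$ in probability.
\end{corollary}

\subsection{Two comparison inequalities}

\begin{lemma}\label{lem:compare}
Let $b\in\R$, let $f$ be a bump and let $0\le s\le t\le T\Theta$. Put
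\[
J=\int_{(s,t\wedge\tau]\times I}f_{t-r}(y)\,\K(\dd r,\dd y).
\]
There are centred random variables $\mathcal M^+$ and $\mathcal M^-$ such that
\begin{align}
\br{\nu_t}{F_0}\Ind_{(t<\tau)}&\le\br{\nu_s}{F_{t-s}}\Ind_{(s<\tau)}+N\int_0^{t-s}j(r)\,\dd r+\mathcal M^+,\label{eq:upper}\\
\br{\nu_t}f&\ge\br{\nu_s}{f_{t-s}}-J+\mathcal M^-\qquad\text{on }\{t<\tau\},\label{eq:lower}
\end{align}
and
\begin{equation}\label{eq:Mpm}
\E[(\mathcal M^\pm)^2]\le C\int_s^t\E\big[\br{\nu_r}{(F_{t-r}+f_{t-r}+|f_{t-r}'|)^2};\,r<\tau\big]\,\dd r.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:ito} to $\varphi_r=F_{t-r}\ge0$ between $s\wedge\tau$ and $t\wedge\tau$. By \eqref{eq:primitive}, the drift is at most $Nj(t-r)$. Discarding the selection term gives \eqref{eq:upper}.

For \eqref{eq:lower}, sum $f_{t-r}$ only over the particles whose ancestral path has stayed in $I$ during $[s,r]$. As $f_{t-r}(b)=0$, dropping a particle when it touches $b$ does not change this sum. So \eqref{eq:ito} and \eqref{eq:bracket} apply to it, with zero drift and a selection term of at most $J$. The sum equals $\br{\nu_s}{f_{t-s}}$ at time $s$ and is at most $\br{\nu_t}f$ at time $t$. In both cases \eqref{eq:Mpm} follows from \eqref{eq:bracket}.
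\end{proof}

\subsection{Proof of Proposition \ref{prop:moments}}

\paragraph{First moments.}
Take $b=0$. For $1\le x\le d$, let $f$ be the translate to $(x-1,x)$ of a fixed smooth probability density with compact support in $(0,1)$. Then $NU_t(x)\le\br{\nu_t}{F_0}$ on $\{t<\tau\}$. The initial density is at most $C\delta(y)e^{-y}$, so $\E[U_0(y)]\le C(1+\delta(y))e^{-y}$ on $I$. By \eqref{eq:bump1},
\begin{equation}\label{eq:init}
\E\br{\nu_0}{F_t}+N\int_0^tj=N\int_If_t(y)\E[U_0(y)]\,\dd y+N\int_0^tj\le CNB_x.
\end{equation}
Hence \eqref{eq:upper}, with $s=0$, gives $\E[U_t(x);t<\tau]\le CB_x$. For $x\in[0,1]$ this bound is trivial. Therefore
\[
\E[\br{\nu_t}V;\,t<\tau]\le NV(0)+CN\int_0^dV'(x)(1+\delta(x))e^{-x}\,\dd x\le CNe^{-a},
\]
which is \eqref{eq:V}. Together with \eqref{eq:bump2} and \eqref{eq:Mpm}, it shows that for any $b$ and any bump at $x\le7a/10$,
\begin{equation}\label{eq:noise}
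\E[(\mathcal M^\pm)^2]\le CN^2B_x^2\,(t-s)/\Theta.
\end{equation}

\paragraph{Second moments.}
Keep $b=0$ and $f$ as above, with $x\le7a/10$. By independence, \eqref{eq:bump2} and \eqref{eq:V},
\[
\Var\br{\nu_0}{F_t}\le\E\br{\nu_0}{F_t^2}\le CN^2B_x^2.
\]
Squaring \eqref{eq:upper} with $s=0$ and using \eqref{eq:init} and \eqref{eq:noise}, we obtain $\E[U_t(x)^2;t<\tau]\le C(1+x)^2e^{-2x}$ for $0\le x\le7a/10$. For $y\in[0,d]$ we may take $x=2y/3$. Since $U_t$ is non-increasing, Lemma~\ref{lem:rate} gives
\[
\E[\kappa_t([y,\infty));\,t<\tau]\le CN\,\E[U_t(2y/3)^2;\,t<\tau]\le CNe^{-5y/4}.
\]
For $y>d$ the left-hand side vanishes. Summing over the intervals $[R+n,R+n+1)$, $n\ge0$, yields \eqref{eq:kill}.

\paragraph{The process $Z_t$.}
Apply \eqref{eq:ito} to $w$. By \eqref{eq:w2}, \eqref{eq:V} and \eqref{eq:kill}, the absolute drift, the selection term and the bracket each have expectation at most $C/\Theta$ per unit of time before $\tau$. This proves \eqref{eq:slow}.\qed

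\section{The profile of the cloud}\label{sec:profile}

For $u\ge0$, define
\[
\Pi(u)=\inf_{y>0}\,(uy+e^{-y})=\begin{cases}u(1-\log u),&u\le1,\\1,&u\ge1,\end{cases}
\]
with $\Pi(0)=0$. This function is continuous and non-decreasing, and $\Pi(u)<1$ for $u<1$. For $z>0$,
\begin{equation}\label{eq:Pi}
\Pi(ze^{-x})=\int_x^\infty z(y-\log z)_+e^{-y}\,\dd y.
\end{equation}

\begin{proposition}\label{prop:profile}
Suppose that $t/\Theta$ converges to a limit in $(0,\infty)$. Then for every $x\in\R$,
\[
U_t(x)-\Pi(Z_te^{-x})\to0\quad\text{in probability}.
\]
\end{proposition}

Throughout this section, $t$ is as in the proposition, $T>\lim t/\Theta$ and $s=t-h$. We write $X\lesssim X'$ if $(X-X')_+\to0$ in probability. Let $f$ be a bump that does not depend on $N$. By Lemma~\ref{lem:fixed}(iii), Corollary~\ref{cor:slow} and \eqref{eq:noise}, the quantities
\begin{equation}\label{eq:small}
\frac{\br{\nu_s}{F_h}}N-c_fZ_s,\qquad\frac{\br{\nu_s}{f_h}}N-c_fZ_s,\qquad\frac{\mathcal M^\pm}N,\qquad Z_t-Z_s
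\end{equation}
all tend to $0$ in probability on $\{\tau>T\Theta\}$.

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:up}
For every $x\in\R$, we have $U_t(x)\lesssim\Pi(Z_te^{-x})$.
\end{lemma}

\begin{proof}
Let $b<x$ and let $f$ be a bump at $x$ with integral $1$. By \eqref{eq:upper}, \eqref{eq:small} and Lemma~\ref{lem:fixed}(ii),
\[
U_t(x)\lesssim c_fZ_t+\int f(z)e^{b-z}\,\dd z.
\]
Since $Z_t$ is tight, we may let $f$ concentrate at $x$, and obtain
\[
U_t(x)\lesssim Z_te^{-x}(x-b)+e^{-(x-b)}.
\]
The infimum of the right-hand side over $b<x$ is $\Pi(Z_te^{-x})$. By Dini's theorem, minima over finitely many $b$ approximate it uniformly for $Z_t$ in a compact set. Tightness finishes the proof.
\end{proof}

\begin{lemma}\label{lem:J}
Fix $b\in\R$, a bump $f$ and $z_0\in(0,e^b)$, and let $E=\{Z_s\le z_0\}$. The variable $J$ of Lemma~\ref{lem:compare} satisfies $\E[J;E]=o(N)$.
\end{lemma}

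\begin{proof}
Take any sequence of times $r\in[s,t]$. By Lemma~\ref{lem:up} at time $r$ and Corollary~\ref{cor:slow}, we have $U_r(b)\lesssim\Pi(z_0e^{-b})<1$ on $E$. By Lemma~\ref{lem:rate}, the bounded variable $\kappa_r([b,\infty))/N$ therefore tends to $0$ in probability on $E$. Splitting the integral at $R\ge0$ and using \eqref{eq:kill},
\[
\frac1N\,\E\Big[\int_{[b,\infty)}e^{9y/8}\,\kappa_r(\dd y);\,E,\ r<\tau\Big]\le e^{9R/8}o(1)+Ce^{-R/8}.
\]
As $R$ and the sequence $r$ were arbitrary, the left-hand side tends to $0$ uniformly in $r\in[s,t]$. Because $E\in\F_s$, we may replace $\K$ by its compensator in $\E[J;E]$. The claim now follows from Lemma~\ref{lem:fixed}(i), since $\int_0^h((1+r)^{-3/2}+a^{-3})\,\dd r\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:profile}}

Only the lower bound remains. Fix $\ep>0$ and $b\in\R$, and work on the event $\{e^{b-2\ep}\le Z_s\le e^{b-\ep}\}$. By \eqref{eq:lower}, \eqref{eq:small} and Lemma~\ref{lem:J}, every fixed bump satisfies $\br{\nu_t}f/N\gtrsim c_fZ_s$. Approximate the indicator of $(x\vee b,\infty)$ from below by finite sums of bumps. With \eqref{eq:Pi}, this gives
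\[
U_t(x)\gtrsim Z_s\int_x^\infty(y-b)_+e^{-y}\,\dd y=Z_se^{-b}\,\Pi(e^{b-x})\ge\Pi(Z_se^{-x})-2\ep.
\]
Finitely many such events cover $\{\ep\le Z_s\le1/\ep\}$. On $\{Z_s<\ep\}$ we have $\Pi(Z_se^{-x})\le\Pi(\ep e^{-x})$, which tends to $0$ with $\ep$. Since $Z_s$ is tight, letting $\ep\to0$ gives $U_t(x)\gtrsim\Pi(Z_se^{-x})$. By \eqref{eq:small} we may replace $Z_s$ by $Z_t$.\qed

\section{The FKPP equation and a martingale problem}\label{sec:wave}

\subsection{The critical wave}

For $u\in[0,1]$, put
\[
G(u)=\beta\Big(\sum_kq(k)(1-u)^k-1+(m+1)u\Big).
\]
Then $G$ is strictly convex, $G(0)=G'(0)=0$, and $G''$ is bounded because $q$ has a second moment. We use the following classical result.

\begin{fact}[Kolmogorov, Petrovskii, Piskounov \cite{KPP}]\label{fact:KPP}
Let $g\in C^2([0,p])$ be strictly concave, with $g(0)=g(p)=0$ and $g'(0)=1/2$. The equation $\frac12\omega''-\omega'+g(\omega)=0$ has an increasing solution $\omega:\R\to(0,p)$, unique up to translation, with $\omega(-\infty)=0$, $\omega(+\infty)=p$ and $\omega'(\pm\infty)=0$.
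\end{fact}

We take $g(u)=u/2-G(u)$. It has a zero $p\in(0,1]$, since $g(1)=-\beta q(0)\le0$.

\begin{lemma}\label{lem:wave}
There are a constant $A=A(q)>0$ and a translate of $\omega$ such that
\[
\omega(x)=e^x(-Ax+\varrho(x)),\qquad\varrho''=2e^{-x}G(\omega),\qquad0\le\varrho,\varrho',\varrho''\le C(1+x^2)e^x.
\]
\end{lemma}

\begin{proof}
The linearisation of the equation at $0$ has the double eigenvalue $1$. Hence $\omega(x)=O(e^{3x/4})$ as $x\to-\infty$. Since $G(\omega)\le C\omega^2$, the integral
\[
\varrho(x)=2\int_{-\infty}^x(x-z)e^{-z}G(\omega(z))\,\dd z
\]
converges. The equation reads $(e^{-x}\omega)''=\varrho''$, so $e^{-x}\omega=A'-Ax+\varrho$ for some constants $A,A'$. The function $e^{-x}\omega$ is positive, convex and tends to $0$ at $+\infty$. Its slope $-A$ at $-\infty$ is therefore negative. After translating $\omega$ by $A'/A$ and renaming the constants, we have $A'=0$. Now $\omega(x)\le C(1+|x|)e^x$, and inserting this in the integral gives the bounds.
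\end{proof}

Define a bounded continuous function on $[0,\infty)$ by $H(0)=0$ and
\[
H(z)=\pi^2z(\log z+c_0)e^{-z},\qquad c_0=\log(2\pi^2/A).
\]
Write $\Zh_t=Z_{t\Theta}$. The main result of this section is the following.

\begin{proposition}\label{prop:mp}
Fix $\lambda>0$ and $0\le s\le t$. For any $\F_{s\Theta}$-measurable complex random variables $\zeta_N$ with $|\zeta_N|\le1$,
\begin{equation}\label{eq:mp}
\E\Big[\zeta_N\Big(e^{-\lambda\Zh_t}-e^{-\lambda\Zh_s}-\int_s^tH(\lambda\Zh_r)\,\dd r\Big)\Big]\to0.
\end{equation}
\end{proposition}

\subsection{An approximate wave of speed \texorpdfstring{$\mu$}{mu}}

Given $\lambda$, choose $b$ so that $Ae^{-b}=2\pi^2\lambda$; equivalently, $b=-c_0-\log\lambda$. For $x\le d$, write $\xi=x-a-b$ and define
\[
u(x)=e^{\mu\xi}\big(-AS(\xi)+\varrho(\xi)\big)=e^{\mu\xi}\big(AS(x-b)+\varrho(\xi)\big).
\]
This is the critical wave with its linear factor bent into a sine.

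\begin{lemma}\label{lem:u}
On $[b,d]$ we have
\[
0\le u\le1,\qquad|\A u-G(u)|\le Ca^{-2}V,\qquad|u(x)-\lambda w(x)|\le Ce^{x-a}.
\]
Moreover, $e^au(x)\to2\pi^2\lambda(x-b)e^x$ in $C^2$ on compact sets.
\end{lemma}

\begin{proof}
For $x\in[b,d]$ we have $-a\le\xi\le K-b$, and $\varrho$ is bounded on this range. Since $|e^{(\mu-1)\xi}-1|\le Ca^{-2}|\xi|$ and $|S(\xi)-\xi|\le\gamma^2|\xi|^3$,
\begin{equation}\label{eq:uomega}
|u(x)-\omega(\xi)|\le Ca^{-2}(1+|\xi|)^3e^\xi.
\end{equation}
This gives $u\le\omega(K-b)+o(1)\le1$, and $u\ge0$ where $\xi\ge0$. Where $\xi\le0$, both $-S(\xi)$ and $\varrho(\xi)$ are non-negative.

As $S''+\gamma^2S=0$, Lemma~\ref{lem:wave} gives
\[
\A u-G(u)=\tfrac12\gamma^2e^{\mu\xi}\varrho(\xi)+(e^{(\mu-1)\xi}-1)G(\omega(\xi))+\big(G(\omega(\xi))-G(u)\big).
\]
We have $u,\omega\le C(1+|\xi|)e^\xi$ and $|G(\omega)-G(u)|\le C(\omega+u)|\omega-u|$. By \eqref{eq:uomega}, each of the three terms is bounded in modulus by $Ca^{-2}(1+|\xi|)^4e^{2\xi}\le Ca^{-2}V(x)$.

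The comparison with $w$ follows from \eqref{eq:w1} and $S(x-b)=S(x)+O(1)$. The last claim holds because $\varrho$, $\varrho'$ and $\varrho''$ vanish at $-\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mp}}

Fix $T>t$, $K>0$ and $R\ge b\vee0$. Let $\chi:\R\to[0,1]$ be a fixed smooth function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $X_i(r)$ denoting the atoms of $\nu_r$, put
\[
v(x)=\chi(x-R)u(x),\qquad\Phi_r=\prod_i\big(1-v(X_i(r))\big)\in[0,1]\qquad(r\le\tau).
\]
Compare $\Phi_r$ with $e^{-\lambda Z_r}$ factor by factor. By Lemma~\ref{lem:u} and \eqref{eq:w2}, there is a constant $C_R$, depending on $R$, such that for $r<\tau$,
\begin{equation}\label{eq:Phi}
|\Phi_r-e^{-\lambda Z_r}|\le\br{\nu_r}{|v-\lambda w|+\lambda^2w^2}\le C_RY_r.
\end{equation}
By \eqref{eq:V}, $\E[Y_r;r<\tau]\le C/a$ for $r\le T\Theta$.

Since $\beta(\sum_kq(k)(1-v)^k-(1-v))=G(v)-v/2$, It\^o's formula shows that
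\begin{equation}\label{eq:product}
\Phi_{r\wedge\tau}-\int_0^{r\wedge\tau}D_{r'}\,\dd r'-\Delta_{r\wedge\tau}
\end{equation}
is a martingale. Here $\Delta$ is the sum of the increments of $\Phi$ caused by selection, and
\[
D_r=-\sum_i\big(\A v-G(v)\big)(X_i(r))\prod_{l\ne i}\big(1-v(X_l(r))\big).
\]

\paragraph{The selection term.}
Removing a particle at $x$ increases $\Phi$ by an amount between $0$ and $v(x)$. By Lemma~\ref{lem:u} and \eqref{eq:w2}, $v(x)\le Ce^{9x/8-a}\Ind_{(x\ge R)}$. Hence \eqref{eq:kill} gives
\begin{equation}\label{eq:Delta}
\E[\Delta_{T\Theta\wedge\tau}]\le CT\Theta Ne^{-a}e^{-R/8}\le Ce^{-R/8}.
\end{equation}

\paragraph{The drift.}
By Lemma~\ref{lem:u}, the particles in $(R+1,d]$ contribute at most $Ca^{-2}\Theta\br{\nu_r}V$ to $\Theta|D_r|$. On $[R,R+1]$, the same lemma shows that $v\to0$ and
\[
e^a\big(\A v-G(v)\big)(x)\to g_R(x):=\pi^2\lambda e^x\,\frac{\dd^2}{\dd x^2}\big(\chi(x-R)(x-b)\big),
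\]
both uniformly. The function $g_R$ is smooth, is supported in $[R,R+1]$, and is bounded by $C(1+R)e^R$. Recall that $\Theta=e^a/N$ and that there are at most $N$ particles. By \eqref{eq:V} and \eqref{eq:Phi},
\begin{equation}\label{eq:drift}
\sup_{r\le T\Theta}\E\Big[\Big|\Theta D_r+e^{-\lambda Z_r}\frac{\br{\nu_r}{g_R}}N\Big|;\,r<\tau\Big]\to0.
\end{equation}

We now insert the profile. We have $\br{\nu_r}{g_R}/N=\int g_R'(x)U_r(x)\,\dd x$. Put $Q_R(z)=\int g_R'(x)\Pi(ze^{-x})\,\dd x$. Proposition~\ref{prop:profile} and bounded convergence give
\begin{equation}\label{eq:insert}
\int_0^T\E\Big|\frac{\br{\nu_{r\Theta}}{g_R}}N-Q_R(\Zh_r)\Big|\,\dd r\to0.
\end{equation}
For $0<z\le e^R$, \eqref{eq:Pi} and integration by parts yield
\[
Q_R(z)=\pi^2\lambda z\int_R^{R+1}(x-\log z)\,\frac{\dd^2}{\dd x^2}\big(\chi(x-R)(x-b)\big)\,\dd x=\pi^2\lambda z(b-\log z).
\]
By the choice of $b$, this means that $-e^{-\lambda z}Q_R(z)=H(\lambda z)$ on $[0,e^R]$. For all $z$, \eqref{eq:Pi} gives $|Q_R(z)|\le\|g_R\|_\infty$. Therefore
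\begin{equation}\label{eq:epR}
\ep_R:=\sup_{z\ge0}\big|e^{-\lambda z}Q_R(z)+H(\lambda z)\big|\le C(1+R)e^{R-\lambda e^R}+\sup_{z\ge e^R}|H(\lambda z)|,
\end{equation}
which tends to $0$ as $R\to\infty$.

\paragraph{Conclusion.}
The increment of \eqref{eq:product} between $s\Theta$ and $t\Theta$, multiplied by $\zeta_N$, has mean zero. By \eqref{eq:Phi} and \eqref{eq:Delta}--\eqref{eq:epR}, the upper limit of the modulus of the expectation in \eqref{eq:mp} is at most
\[
Ce^{-R/8}+T\ep_R+(2+T\|H\|_\infty)\limsup_{N\to\infty}\P(\tau\le T\Theta).
\]
Let first $R\to\infty$, and then $K\to\infty$ using Lemma~\ref{lem:tau}.\qed

\section{The \texorpdfstring{$N$}{N}-BBM: proof of Theorem \ref{th:1}}\label{sec:end}

\subsection{Convergence of \texorpdfstring{$\log Z$}{log Z}}

In this section $s$ and $t$ do not depend on $N$. Call a pair $(\varphi,\varphi^*)$ of bounded measurable functions on $[0,\infty)$ \emph{admissible} if
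\[
\E\Big[\zeta_N\Big(\varphi(\Zh_t)-\varphi(\Zh_s)-\int_s^t\varphi^*(\Zh_r)\,\dd r\Big)\Big]\to0
\]
for all $s$, $t$ and $\zeta_N$ as in Proposition~\ref{prop:mp}. The pairs $(e^{-\lambda z},H(\lambda z))$ are admissible. By dominated convergence, so are their integrals against finite complex measures in $\lambda$.

\begin{lemma}\label{lem:tight}
For every $t\ge0$, we have $\lim_{n\to\infty}\limsup_{N\to\infty}\P(|\log\Zh_t|\ge n)=0$.
\end{lemma}

\begin{proof}
Large values of $\Zh_t$ are covered by Corollary~\ref{cor:slow}. For small values, integrate against the probability measure $\dd\lambda/(n\lambda)$ on $[e^n,e^{2n}]$. The resulting admissible pair satisfies
\[
e^{-1}\Ind_{(z\le e^{-2n})}\le\varphi(z)\le\exp(-e^nz),\qquad|\varphi^*|\le\frac1n\int_0^\infty|H(z)|\,\frac{\dd z}z\le\frac Cn.
\]
Take $s=0$ and $\zeta_N=1$. Since $Z_0\to1$, we get $\limsup_N\P(\Zh_t\le e^{-2n})\le e\,(\exp(-e^n)+Ct/n)$.
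\end{proof}

\begin{proposition}\label{prop:Z}
The finite-dimensional distributions of $(\log\Zh_t)_{t\ge0}$ converge to those of $L$, with
\begin{equation}\label{eq:c}
c=\pi^2\Big(\log\frac A{2\pi^2}+\gamma_{\mathrm E}-1+\log(e-1)-\frac1{e-1}\Big).
\end{equation}
Here $A$ is the constant of Lemma~\ref{lem:wave} and $\gamma_{\mathrm E}$ is Euler's constant.
\end{proposition}

\begin{proof}
Fix a real $\theta\ne0$ and put $\rho=e^{\pi/\theta}$, so that $\rho^{i\theta}=-1$. The functions
\begin{align*}
\varphi_n(z)&=\int_{1/n}^n(e^{-\lambda z}-e^{-\rho\lambda z})\,\lambda^{-i\theta-1}\,\dd\lambda,\\
\varphi^*_n(z)&=\int_{1/n}^n\big(H(\lambda z)-H(\rho\lambda z)\big)\,\lambda^{-i\theta-1}\,\dd\lambda
\end{align*}
form an admissible pair. Both $e^{-\lambda}-e^{-\rho\lambda}$ and $H(\lambda)$ are integrable against $\dd\lambda/\lambda$ on $(0,\infty)$. Taking $\lambda z$ as the variable of integration, we see that $\varphi_n$ and $\varphi_n^*$ are uniformly bounded and converge, locally uniformly on $(0,\infty)$, to
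\[
2\Gamma(-i\theta)\,z^{i\theta}\qquad\text{and}\qquad2\pi^2\big(\Gamma'(1-i\theta)+c_0\Gamma(1-i\theta)\big)\,z^{i\theta}.
\]
By Lemma~\ref{lem:tight}, and dominated convergence in the time variable, the limiting pair is admissible; its value at $z=0$ is irrelevant. Since $\Gamma(1-i\theta)=-i\theta\,\Gamma(-i\theta)$, the pair $(z^{i\theta},\Psi(\theta)z^{i\theta})$ is admissible, where
\begin{equation}\label{eq:Psi}
\Psi(\theta)=-i\theta\pi^2\big(\psi(1-i\theta)+c_0\big),\qquad\psi=\Gamma'/\Gamma.
\end{equation}

Thus the function $\phi_N(t)=\E[\zeta_N\Zh_t^{i\theta}]$, $t\ge s$, satisfies
\[
\phi_N(t)=\phi_N(s)+\Psi(\theta)\int_s^t\phi_N(r)\,\dd r+\ep_N(t),
\]
where $\ep_N\to0$ pointwise and boundedly on compact sets. Solving this equation,
\[
\phi_N(t)-e^{(t-s)\Psi(\theta)}\phi_N(s)=\ep_N(t)+\Psi(\theta)\int_s^te^{(t-r)\Psi(\theta)}\ep_N(r)\,\dd r\to0.
\]
We may include the factor $\Zh_s^{-i\theta}$ in $\zeta_N$. By induction, for $0=t_0<t_1<\dots<t_n$ and real $\theta_1,\dots,\theta_n$,
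\[
\E\Big[\prod_{l=1}^n\big(\Zh_{t_l}/\Zh_{t_{l-1}}\big)^{i\theta_l}\Big]\to\prod_{l=1}^ne^{(t_l-t_{l-1})\Psi(\theta_l)}.
\]

As $\Zh_0\to1$, it remains to identify $\Psi$ with \eqref{eq:levy}. Dirichlet's formula \cite[\S12.3]{WW} states that $\psi(z)=\int_0^\infty(e^{-x}-(1+x)^{-z})\,\dd x/x$ for $\operatorname{Re}z>0$. An integration by parts therefore gives
\begin{align*}
\int_0^\infty\Big((1+x)^{i\theta}-1-\frac{i\theta x}{1+x}\Big)\frac{\dd x}{x^2}&=i\theta\int_0^\infty\big((1+x)^{i\theta-1}-(1+x)^{-2}\big)\frac{\dd x}x\\
&=i\theta\big(\psi(2)-\psi(1-i\theta)\big).
\end{align*}
So $\Psi(\theta)$ is the right-hand side of \eqref{eq:levy}, with
\[
\frac c{\pi^2}=-c_0-\psi(2)+\int_0^\infty\Big(\log(1+x)\Ind_{(x\le e-1)}-\frac x{1+x}\Big)\frac{\dd x}{x^2}.
\]
Here $\psi(2)=1-\gamma_{\mathrm E}$ and the integral equals $\log(e-1)-1/(e-1)$. This is \eqref{eq:c}.
\end{proof}

\begin{remark}
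Expanding \eqref{eq:Psi} at $\theta=0$ shows that the $n$-th cumulant of $L_1$ is $\pi^2n!\sum_{k\ge1}k^{-n}$ for $n\ge2$, in agreement with \cite{BDMM}.
\end{remark}

\subsection{Proof of Theorem \ref{th:1}}

Fix $t\ge0$. For every $x$, we have $U_{t\Theta}(x)-\Pi(\Zh_te^{-x})\to0$ in probability. For $t>0$ this is Proposition~\ref{prop:profile}. For $t=0$ it follows from the law of large numbers and $Z_0\to1$. The first term is monotone in $x$ and the second is $1$-Lipschitz by \eqref{eq:Pi}, so the convergence is uniform on compact sets. By Lemma~\ref{lem:tight}, for every $x$,
\[
U_{t\Theta}(\log\Zh_t+x)\to\Pi(e^{-x})=\int_x^\infty y_+e^{-y}\,\dd y\quad\text{in probability}.
\]
The limit is larger than $\alpha$ for $x<x_\alpha$ and smaller than $\alpha$ for $x>x_\alpha$. Since $M^N_\alpha(t\Theta)=\inf\{x:U_{t\Theta}(x)<\alpha\}$, we obtain
\[
M^N_\alpha(t\log^3N)-\log\Zh_t\to x_\alpha\quad\text{in probability}.
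\]
Together with Proposition~\ref{prop:Z}, this proves the theorem.\qed

\end{document}
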